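\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title[Tangent cones and Coxeter groups]
{Tangent cones of determinantal hypersurfaces and characters of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a finite Coxeter group of type $A$, $B$, $D$, or $I$, with Coxeter
generators $g_1,\dots,g_r$. \v{C}u\v{c}kovi\'c, Stessin, and Tchernev proved
that a finite dimensional representation $\rho$ of $G$ is determined by the
hypersurface $\det\bigl(x_0I+\sum x_i\rho(g_i)\bigr)=0$. We give a short
self-contained proof that involves no rewriting of words. The degrees of the
iterated tangent cones of the hypersurface are the dimensions of the joint
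eigenspaces of a family of Jucys--Murphy elements, and these dimensions give
the character. We also give a short proof of the companion theorem on the left
regular representation.
\end{abstract}

\maketitle

\section{Introduction}

For bounded operators $A_0,\dots,A_r$ on a complex Hilbert space $V$, the
\textbf{projective joint spectrum} of Yang~\cite{Y} consists of the points
$[x_0:\dots:x_r]\in\C\p^r$ at which $\sum x_iA_i$ fails to be invertible. In
finite dimensions it is a \textbf{determinantal hypersurface}, and it carries
the scheme structure given by $\det\bigl(\sum x_iA_i\bigr)$.

Suppose that $T=\{1,g_1,\dots,g_r\}$ generates a group $G$ and that $\rho$ is
a representation of $G$. We write $D(T,\rho)$ for the joint spectrum of
$I,\rho(g_1),\dots,\rho(g_r)$, and abbreviate this to $D(T)$ for the left
regular representation on $\ell^2(G)$. If $G$ is finite and $T=G$, the equation
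of $D(T)$ is the group determinant. Its irreducible factors correspond to the
irreducible representations by Frobenius~\cite{Fr}, and it determines $G$ by
Formanek and Sibley~\cite{FS}. \v{C}u\v{c}kovi\'c, Stessin, and Tchernev asked
how much of this survives for smaller $T$. They proved the following two
results, which are Theorems 1.1 and 1.2 in the arXiv version of~\cite{CST}.

\begin{theorem}\label{T:group}
Let $g_1,\dots,g_r$ be Coxeter generators of a Coxeter group $G$, and let
$g_1',\dots,g_r'$ generate a group $G'$. Put $T=\{1,g_1,\dots,g_r\}$ and
$T'=\{1,g_1',\dots,g_r'\}$.
\begin{enumerate}
\item If the set $D(T)$ contains the set $D(T')$, then $g_i\mapsto g_i'$
extends to an epimorphism $G\to G'$. Thus $G'$ is finite whenever $G$ is.
\item If $G$ is finite and the subschemes $D(T)$ and $D(T')$ coincide, this
epimorphism is an isomorphism.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:main}
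With $G$ and $T$ as above, assume that $G$ is finite of type $A$, $B$, $D$, or
$I$ (dihedral). Let $\rho_1,\rho_2$ be finite dimensional complex
representations of $G$. If the subschemes $D(T,\rho_1)$ and $D(T,\rho_2)$
coincide, then $\rho_1$ and $\rho_2$ are equivalent.
\end{theorem}

The proof of Theorem~\ref{T:main} in \cite{CST} expands the traces of the
powers of $\sum x_i\rho(g_i)$ as sums over words. To isolate one character
value from such a sum, the authors order the words, introduce a system of
rewriting rules, and show by a double induction that every word reduces to an
``echelon form''. They treat dihedral groups by a second order analysis of the
spectral curve. Liu and Wang~\cite{LW} have extended Theorem~\ref{T:main} to all
finite Coxeter groups. Their proof quotes the echelon form results in types
$A$, $B$, $D$, and uses a computer in the exceptional types, which we do not
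consider. For related results see \cite{LPW,PS}.

In this paper we give shorter proofs of both theorems. Theorem~\ref{T:group}
and the dihedral case follow from the identity $a-zb=(ab-z)b$, valid whenever
$b^2=1$. In types $A$, $B$, $D$ we make three observations.
\begin{enumerate}
\item Passing to a tangent cone of the hypersurface compresses the generators
to an eigenspace of one of them.
\item Doing this for the generators in the order of the Coxeter diagram
produces the joint eigenspaces of a commutative subalgebra of the group algebra.
\item A character is determined by its values on that subalgebra.
\end{enumerate}
We carry this out once, for signed permutations, and deduce all three types.

The ingredients are classical. The first observation is first order
perturbation theory \cite[Chapter II]{K}, known for hyperbolic polynomials as
localization; see \cite[Section 5]{SC}. At regular points it appears in
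\cite[Section 3]{CST}, and a local analysis at certain singular points is
in~\cite{St}. Our commuting elements are a variant of those of Jucys~\cite{J}
and Murphy~\cite{M} and of their analogues for signed permutations \cite{P,R}.
The calculation in Lemma~\ref{L:step} is the one that gives the diagonal entries
of Young's seminormal form in Okounkov and Vershik~\cite{OV}. Characters were
computed from those entries by Greene~\cite{G} and by Halverson and
Ram~\cite{HR}. What appears to be new is that the successive tangent cones of
$D(T,\rho)$ supply exactly this information. We prove all of these facts in the
form in which we use them.

Section~\ref{S:prelim} fixes notation and Section~\ref{S:cones} computes
tangent cones. Section~\ref{S:pairs} proves Theorem~\ref{T:group} and settles
the dihedral case. Section~\ref{S:JM} treats signed permutations, and
Section~\ref{S:proof} deduces Theorem~\ref{T:main}. An example is worked out in
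Section~\ref{S:example}.

\section{Preliminaries}\label{S:prelim}

We use two standard facts about a finite dimensional complex representation
$\rho$ of a finite group $G$: it is equivalent to a unitary representation, and
its character $\chi_\rho$ determines it up to equivalence \cite{S}. We extend
$\rho$ and $\chi_\rho$ linearly to $\C[G]$, so that
$\chi_\rho(ab)=\chi_\rho(ba)$, and we often omit $\rho$ from the notation. The
polynomial
\[
P_\rho(x)=\det\bigl(x_0I+x_1\rho(g_1)+\dots+x_r\rho(g_r)\bigr)
\]
is monic in $x_0$, so it is determined by the subscheme $D(T,\rho)$. Hence
Theorem~\ref{T:main} says that $P_\rho$ determines $\chi_\rho$.

We regard $\C[G]$ as an algebra of operators through the left regular
representation. The projections onto the joint eigenspaces of commuting
self-adjoint elements of $\C[G]$ are polynomials in those elements. They
therefore belong to $\C[G]$, and they act as orthogonal projections in every
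unitary representation.

The type of a Coxeter group is that of the diagram of its chosen generators, so
we may work with the following standard models \cite{BB}. Let $W$ be the group
of signed permutation matrices of size $n$. Let $t_k$ change the sign of the
$k$th coordinate, and let $s_k$ be the transposition $(k\ \,k{+}1)$. The groups
and their Coxeter generators are:
\begin{itemize}
\item type $A_{n-1}$: the symmetric group $S_n\subset W$, with
$s_1,\dots,s_{n-1}$;
\item type $B_n$: the group $W$, with $t_1,s_1,\dots,s_{n-1}$;
\item type $D_n$: the index two subgroup of matrices with an even number of
entries $-1$, with $s_1',s_1,\dots,s_{n-1}$, where $s_1'=t_1s_1t_1$.
\end{itemize}
Every permutation is conjugate to a product of disjoint cycles of the form
$(i\ \,i{+}1\ \cdots\ j)=s_is_{i+1}\cdots s_{j-1}$. Hence every element of $W$
is conjugate to an element
\begin{equation}\label{E:reps}
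t\,s_{k_1}s_{k_2}\cdots s_{k_m},\qquad
t\in\langle t_1,\dots,t_n\rangle,\quad k_1<k_2<\dots<k_m .
\end{equation}

\section{Tangent cones of joint spectra}\label{S:cones}

Let $A_1,\dots,A_r$ be self-adjoint operators on a finite dimensional Hilbert
space $V$. The \emph{compression} of $A_i$ to a subspace $U$ is the self-adjoint
operator $A_i^U$ on $U$ obtained by applying $A_i$ and then projecting
orthogonally to $U$. Put
\[
F_U(x)=\det\bigl(x_0I+x_1A_1^U+\dots+x_rA_r^U\bigr).
\]
This polynomial is homogeneous of degree $\dim U$ and monic in $x_0$. For $U=0$
it is $1$.

\begin{lemma}\label{L:cone}
Fix an index $k$ and $\lambda\in\R$, and let
$E=\ker(A_k^U-\lambda I)\subseteq U$. Then $F_U$ determines $F_E$. Namely, the
nonzero homogeneous part of lowest degree of
\[
F_U(x_0-\lambda,\,x_1,\dots,x_k+1,\dots,x_r)
\]
is a constant multiple of $F_E$.
\end{lemma}

\begin{proof}
Let $M=x_0I+\sum x_iA_i^U$, so that the displayed polynomial is
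$\det(A_k^U-\lambda I+M)$. With respect to $U=E\oplus(U\ominus E)$ we have
$A_k^U-\lambda I=0\oplus C$ with $C$ invertible. Replace $x$ by $\tau x$ and
take a factor $\tau$ out of each of the first $\dim E$ rows. This gives
\[
\det\begin{bmatrix}\tau M_{11}&\tau M_{12}\\ \tau M_{21}&C+\tau M_{22}\end{bmatrix}
=\tau^{\dim E}\bigl(\det M_{11}\cdot\det C+O(\tau)\bigr),
\]
and $\det M_{11}=F_E$.
\end{proof}

\section{Pairs of involutions and dihedral groups}\label{S:pairs}

Both proofs in this section use the identity
\begin{equation}\label{E:pair}
A-zB=(AB-zI)B\qquad\text{when } B^2=I .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:group}]
Let $A_i$ and $A_i'$ be the images of $g_i$ and $g_i'$ in the two left regular
representations. By hypothesis, if a linear combination of $I,A_1,\dots,A_r$ is
invertible, then so is the same combination of $I,A_1',\dots,A_r'$. By the
spectral theorem, a unitary operator $X$ satisfies $X^m=I$ if and only if
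$X-zI$ is invertible for all $z$ with $z^m\ne1$.

The combinations $A_i-zI$ now show that $(A_i')^2=I$. Next let $i\ne j$ and
suppose that $(g_ig_j)^m=1$. If $z^m\ne1$, then $A_i-zA_j$ is invertible by
\eqref{E:pair}. Hence so is $A_i'-zA_j'$, and by \eqref{E:pair} so is
$A_i'A_j'-zI$. Thus $(A_i'A_j')^m=I$. The regular representation of $G'$ is
faithful, so the $g_i'$ satisfy all the Coxeter relations of $G$. This proves
(1). In (2), comparing the degrees of the two hypersurfaces gives $|G|=|G'|$.
\end{proof}

\begin{lemma}\label{L:dihedral}
If $G$ is finite dihedral, then $P_\rho$ determines $\chi_\rho$.
\end{lemma}

\begin{proof}
The eigenvalues of $\rho(g_1)$ and $\rho(g_2)$, with multiplicities, are the
roots of $P_\rho(-z,1,0)$ and $P_\rho(-z,0,1)$. By \eqref{E:pair}, those of
$\rho(g_1g_2)$ are the roots of $P_\rho(0,1,-z)$. Every element of $G$ is a
power of $g_1g_2$ or is conjugate to $g_1$ or $g_2$.
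\end{proof}

\section{Representations of signed permutation groups}\label{S:JM}

Define elements of $\C[W]$ by
\[
e_{ik}=\prod_{j=i}^{k-1}\frac{1+t_jt_{j+1}}2\quad(1\le i<k\le n),
\qquad
L_k=\sum_{i=1}^{k-1}(i\ k)\,e_{ik}\quad(1\le k\le n).
\]
Thus $L_1=0$, and $e_{ik}$ is the projection onto the subspace where
$t_i=t_{i+1}=\dots=t_k$. Without the factors $e_{ik}$, the $L_k$ would be the
usual Jucys--Murphy elements.

\begin{lemma}\label{L:JM}
The elements $t_1,\dots,t_n,L_1,\dots,L_n$ are self-adjoint and commute with one
another. For $1\le k<n$ we have
\begin{equation}\label{E:JM}
s_kt_{k+1}=t_ks_k,\qquad s_kL_{k+1}=(L_ks_k+1)\,e_{k,k+1}.
\end{equation}
\end{lemma}

\begin{proof}
The regular representation is the orthogonal sum of the joint eigenspaces of
$t_1,\dots,t_n$. Let $H$ be one of them, with eigenvalues
$\eps_1,\dots,\eps_n$. Given $k$, let $m$ be the least index with
$\eps_m=\eps_{m+1}=\dots=\eps_k$. Then $L_k$ acts on $H$ as
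\begin{equation}\label{E:run}
\sum_{m\le i<k}(i\ k).
\end{equation}
Each of these transpositions preserves $H$. So $L_k$ is self-adjoint and
commutes with every $t_i$. For $j<k$, a transposition in the corresponding sum
for $L_j$ exchanges two indices that are both less than $m$ or both in
$\{m,\dots,k-1\}$. It therefore commutes with \eqref{E:run}, and so
$L_jL_k=L_kL_j$.

The first identity in \eqref{E:JM} is clear. If $\eps_{k+1}\ne\eps_k$, both
sides of the second vanish on $H$. If $\eps_{k+1}=\eps_k$, then $s_k$ preserves
$H$, and on $H$ we have
$L_{k+1}=\sum_{m\le i\le k}(i\ \,k{+}1)=s_kL_ks_k+s_k$, as required.
\end{proof}

Let $\mathcal P_k\subset\C[W]$ be the set of projections onto the nonzero joint
eigenspaces of $t_1,\dots,t_k,L_1,\dots,L_k$. Then
$\mathcal P_1=\{(1\pm t_1)/2\}$, the members of $\mathcal P_k$ add up to $1$,
and each of them is a sum of members of $\mathcal P_{k+1}$. The span of
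$\mathcal P_n$ is the commutative algebra $\mathcal A$ generated by all the
$t_i$ and $L_i$. The members of $\mathcal P_k$ involve only the first $k$
coordinates, so they commute with $s_j$ for $j>k$.

\begin{lemma}\label{L:step}
Let $k<n$ and $p\in\mathcal P_k$, and write $p=q_1+\dots+q_l$ with
$q_i\in\mathcal P_{k+1}$. Then
\[
ps_kp=\lambda_1q_1+\dots+\lambda_lq_l
\]
for pairwise distinct real numbers $\lambda_1,\dots,\lambda_l$.
\end{lemma}

\begin{proof}
Write $pt_k=\eps p$ and $pL_k=cp$. A summand $q$ of $p$ is determined by the
numbers $\eps'=\pm1$ and $c'\in\R$ for which $t_{k+1}q=\eps'q$ and
$L_{k+1}q=c'q$. Multiply the identities \eqref{E:JM} by $p$ on the left and by
$q$ on the right.

If $\eps'\ne\eps$, the first identity gives $ps_kq=0$. In this case
$e_{k,k+1}q=0$, hence $c'=0$, so there is at most one such $q$.

If $\eps'=\eps$, then $e_{k,k+1}q=q$ and the second identity gives
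$(c'-c)\,ps_kq=q$. Hence $c'\ne c$ and $ps_kq=(c'-c)^{-1}q$. These coefficients
are nonzero, and they differ for different $q$.

Summing over $q$ proves the lemma.
\end{proof}

Now let $V$ be a finite dimensional unitary representation of $W$. From here
on, $F_U$ denotes the polynomial of Section~\ref{S:cones} for the operators
$s_1,\dots,s_{n-1}$. Let $V^+$ and $V^-$ be the eigenspaces of $t_1$ for the
eigenvalues $1$ and $-1$.

\begin{theorem}\label{T:key}
The polynomials $F_{V^+}$ and $F_{V^-}$ determine the character $\chi$ of $V$.
\end{theorem}

\begin{proof}
We are given $F_{pV}$ for $p\in\mathcal P_1$. In the notation of
Lemma~\ref{L:step}, the compression of $s_k$ to $pV$ has $q_iV$ as its
$\lambda_i$-eigenspace, and $\lambda_i$ does not depend on $V$. So $F_{pV}$
determines $F_{q_iV}$ by Lemma~\ref{L:cone}. By induction on $k$ we obtain
$F_{pV}$, and hence $\chi(p)=\dim pV=\deg F_{pV}$, for every
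$p\in\mathcal P_n$. Thus $\chi$ is determined on $\mathcal A$.

Put $d_k=\sum_{p\in\mathcal P_k}ps_kp$, which lies in $\mathcal A$ by
Lemma~\ref{L:step}. If $a,b\in\C[W]$ commute with every member of
$\mathcal P_k$, then
\[
\chi(ad_kb)=\sum_{p\in\mathcal P_k}\chi(p\,as_kb\,p)
=\sum_{p\in\mathcal P_k}\chi(as_kb\,p)=\chi(as_kb).
\]
This applies whenever $a\in\mathcal A$ and $b$ is a product of generators $s_j$
with $j>k$. So in an element \eqref{E:reps} we may replace each $s_k$ by $d_k$,
working from left to right, without changing the value of $\chi$:
\begin{equation}\label{E:char}
\chi(t\,s_{k_1}\cdots s_{k_m})=\chi(t\,d_{k_1}\cdots d_{k_m}).
\end{equation}
The right side is a value of $\chi$ on $\mathcal A$, and the elements
\eqref{E:reps} meet every conjugacy class.
\end{proof}

\section{The proof of Theorem~\ref{T:main}}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\rho$ be a finite dimensional unitary representation of $G$ on $V$. We
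must show that $P_\rho$ determines $\chi_\rho$. Type $I$ is
Lemma~\ref{L:dihedral}.

\emph{Type $A$.} Extend $\rho$ to $W$ by letting every $t_i$ act trivially.
Then $F_{V^+}=P_\rho$ and $F_{V^-}=1$, and Theorem~\ref{T:key} applies.

\emph{Type $B$.} Apply Lemma~\ref{L:cone} to the operators
$t_1,s_1,\dots,s_{n-1}$ on $V$ and the eigenspaces $V^\pm$ of $t_1$. Then set
the variable of $t_1$ equal to zero. This recovers $F_{V^\pm}$ from $P_\rho$,
and Theorem~\ref{T:key} applies.

\emph{Type $D$.} Here $W=G\rtimes\langle t_1\rangle$. For $w\in G$ put
$w'=t_1wt_1$. The representation of $W$ induced from $\rho$ acts on
$\widetilde V=V\oplus V$ by
\[
w(u,v)=\bigl(\rho(w)u,\rho(w')v\bigr),\qquad t_1(u,v)=(v,u).
\]
Identify $V$ with $\widetilde V^\pm$ by $v\mapsto(v,\pm v)/\sqrt2$. The
compression of $w$ to either subspace becomes $\frac12(\rho(w)+\rho(w'))$.
Since $s_k'=s_k$ for $k\ge2$, we get
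\[
F_{\widetilde V^\pm}=\det\Bigl(x_0I+\frac{x_1}2\rho(s_1')+\frac{x_1}2\rho(s_1)
+\sum_{k\ge2}x_k\rho(s_k)\Bigr),
\]
which is a specialization of $P_\rho$. By Theorem~\ref{T:key}, $P_\rho$
determines $\chi_\rho(w)+\chi_\rho(w')$ for every $w\in G$.

Write $w$ as a product of signed cycles with disjoint supports. Suppose that one
of them, say $c$, has an odd number of entries $-1$. Then $t_1c$ lies in $G$,
and it conjugates $w$ to $w'$ because $c$ commutes with $w$. So $\chi_\rho(w)$
is half of the known sum.

Otherwise every cycle has an even number of entries $-1$, so $w$ permutes the
standard basis vectors once their signs are suitably chosen. That is, $twt\in
S_n$ for a diagonal $t\in W$. One of $t$ and $t_1t$ lies in $G$, so $w$ is
conjugate in $G$ to an element of $\langle s_1,s_2,\dots,s_{n-1}\rangle$ or of
$\langle s_1',s_2,\dots,s_{n-1}\rangle$. Both subgroups are of type $A$, and the
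polynomials of the restrictions of $\rho$ to them arise from $P_\rho$ by setting
one variable equal to zero. The type $A$ case therefore determines
$\chi_\rho(w)$.
\end{proof}

\section{Example: $B_3$}\label{S:example}

Let $B_3$ act on $V=\C^3$ by signed permutations, and let $y$ be the variable of
$t_1$. Then
\[
P_\rho=\det\begin{bmatrix}
x_0-y+x_2&x_1&0\\ x_1&x_0+y&x_2\\ 0&x_2&x_0+y+x_1
\end{bmatrix}.
\]
The first tangent cones give $F_{V^-}=x_0+x_2$ and
$F_{V^+}=x_0(x_0+x_1)-x_2^2$. The conic meets the line $x_2=0$ at $[0:1:0]$ and
$[-1:1:0]$, with tangent lines $x_0=0$ and $x_0+x_1=0$. The coefficients of the
three linear forms $x_0+x_2$, $x_0$, and $x_0+x_1$ show that the joint
eigenvalues of $(t_1;d_1,d_2)$ are
\[
(-1;0,1),\qquad(1;0,0),\qquad(1;1,0).
\]
By the proof of Lemma~\ref{L:step}, $t_{k+1}=-t_k$ exactly where $d_k=0$. So
$(t_1,t_2,t_3)$ has the respective signs $(-,+,+)$, $(+,-,+)$, and $(+,+,-)$.
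Formula \eqref{E:char} now gives every character value. For instance,
$\chi_\rho(t_1s_2)=-1+0+0=-1$.

\begin{thebibliography}{LPW}

\bibitem[BB]{BB} A. Bj\"orner and F. Brenti,
\emph{Combinatorics of Coxeter groups}, Springer, 2005.

\bibitem[CST]{CST} \v{Z}. \v{C}u\v{c}kovi\'c, M. I. Stessin, and A. B. Tchernev,
\emph{Determinantal hypersurfaces and representations of Coxeter groups},
Pacific J. Math. \textbf{313} (2021), 103--135. Numbering follows
arXiv:1810.12893.

\bibitem[FS]{FS} E. Formanek and D. Sibley,
\emph{The group determinant determines the group},
Proc. Amer. Math. Soc. \textbf{112} (1991), 649--656.

\bibitem[Fr]{Fr} F. G. Frobenius,
\emph{\"Uber die Primfactoren der Gruppendeterminante},
Sitzungsber. Preuss. Akad. Wiss. Berlin (1896), 1343--1382.

\bibitem[G]{G} C. Greene,
\emph{A rational-function identity related to the Murnaghan--Nakayama formula
for the characters of $S_n$}, J. Algebraic Combin. \textbf{1} (1992), 235--255.

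\bibitem[HR]{HR} T. Halverson and A. Ram,
\emph{Murnaghan--Nakayama rules for characters of Iwahori--Hecke algebras of
classical type}, Trans. Amer. Math. Soc. \textbf{348} (1996), 3967--3995.

\bibitem[J]{J} A.-A. A. Jucys,
\emph{Symmetric polynomials and the center of the symmetric group ring},
Rep. Math. Phys. \textbf{5} (1974), 107--112.

\bibitem[K]{K} T. Kato,
\emph{Perturbation theory for linear operators}, Springer, 1966.

\bibitem[LPW]{LPW} S. Liu, Z. Peng, and X. Wang,
\emph{Coxeter groups and the proper joint spectrums of their faithful
representations}, arXiv:2511.03101.

\bibitem[LW]{LW} S. Liu and Y. Wang,
\emph{Characteristic polynomials and some combinatorics for finite Coxeter
groups}, arXiv:2504.19468.

\bibitem[M]{M} G. E. Murphy,
\emph{A new construction of Young's seminormal representation of the symmetric
groups}, J. Algebra \textbf{69} (1981), 287--297.

\bibitem[OV]{OV} A. Okounkov and A. Vershik,
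\emph{A new approach to representation theory of symmetric groups},
Selecta Math. (N.S.) \textbf{2} (1996), 581--605.

\bibitem[PS]{PS} T. Peebles and M. Stessin,
\emph{Projective joint spectra and characters of representations of
$\tilde A_n$}, J. Math. Anal. Appl. \textbf{532} (2024), 127951.

\bibitem[P]{P} I. A. Pushkarev,
\emph{On the representation theory of wreath products of finite groups and
symmetric groups}, J. Math. Sci. \textbf{96} (1999), 3590--3599.

\bibitem[R]{R} A. Ram,
\emph{Seminormal representations of Weyl groups and Iwahori--Hecke algebras},
Proc. London Math. Soc. (3) \textbf{75} (1997), 99--133.

\bibitem[SC]{SC} J. Saunderson and V. Chandrasekaran,
\emph{Terracini convexity}, arXiv:2010.00805.

\bibitem[S]{S} J.-P. Serre,
\emph{Linear representations of finite groups}, Springer, 1977.

\bibitem[St]{St} M. Stessin,
\emph{Spectral analysis near regular point of reducibility and representations
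of Coxeter groups}, arXiv:2203.07221.

\bibitem[Y]{Y} R. Yang,
\emph{Projective spectrum in Banach algebras},
J. Topol. Anal. \textbf{1} (2009), 289--306.

\end{thebibliography}

\end{document}
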